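\documentclass[a4paper,12pt]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assn}[thm]{Assumption}

\title{Recurrent extensions without self-similarity, and L\'evy processes glued along polyhedra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
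\maketitle

\begin{abstract}
\textbf{Abstract.} Let $X$ be a Markov process in $\RR^d$ which is absorbed at the origin. Under three conditions on its exit distributions from small balls, we give a necessary and sufficient condition for $X$ to have a recurrent extension that leaves $0$ continuously, and we show that its excursion measure is unique. Neither self-similarity, nor duality, nor the Harnack inequality is needed. In a scale-stationary random environment the criterion becomes a quenched Cram\'er condition. The same method solves the extension problem from all the faces of a polyhedral partition of $\RR^d$: if each polyhedron carries a non-degenerate L\'evy process whose lower scaling index exceeds one, then the resulting martingale problem is well posed. This carries the theorem of Bass and Pardoux on piecewise constant diffusions over to, among others, stable processes whose spectral measures are arbitrary and whose indices in $(1,2]$ change from one polyhedron to the next.
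\end{abstract}

\section{Introduction and main results}

It\^o \cite{Ito} reduced the problem of continuing a Markov process after it hits a point to the search for compatible excursion measures. Those that begin with a jump are easily listed, and the difficulty lies with those that leave the point continuously. Lamperti \cite{Lam} raised the problem for positive self-similar Markov processes. Vuolle-Apiala \cite{VA} gave a sufficient condition in terms of limits of ratios of resolvents, and Fitzsimmons \cite{Fit} and Rivero \cite{Riv} proved that the answer is Cram\'er's condition. Pant\'i, Pardo and Rivero \cite{PPR} extended this to the real line and asked what happens in $\RR^d$. Since then, Kyprianou et al.\ \cite{KRS} have treated the isotropic stable process in a cone, and entrance laws in $\RR^d$ have been built in \cite{KRSY} under assumptions on the underlying Markov additive process and its dual. A general construction from a given dual process is due to Chen et al.\ \cite{CFY}.

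All of these results rest on scaling or on duality, but the problem also arises where neither is at hand. Divide $\RR^d$ into polyhedra, and let a particle follow a different L\'evy process in each. Its motion is determined until it reaches a face, and one must decide in how many ways it can leave the faces of every dimension. For Brownian motions, Bass and Pardoux \cite{BP} proved that there is exactly one. For jump processes there are existence theorems \cite{IW,Kuhn} and a one-dimensional construction by excursions \cite{NY}, whereas uniqueness theorems such as \cite{Bass,BC06} need continuous coefficients. We know of no counterpart of \cite{BP} for pure jump processes. Two obstacles appear: processes with different indices do not scale together, and the Harnack inequality fails already for independent stable coordinates \cite{BC10}. Our aim is to solve the extension problem in a form that overcomes both.

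We first fix the notation. Let $S\subset\RR^d$ be a closed cone, for instance $\RR^d$ or $[0,\infty)$, and put $E=S\setminus\{0\}$ and $B_r=\{|x|<r\}$. Let $(X,\bP_x)_{x\in S}$ be a c\`adl\`ag strong Markov process with Borel transition function for which $0$ is a trap. Killing is regarded as a jump to $0$. We set $T_0=\inf\{t>0:X_t=0\}$, $\tau_r=\inf\{t\ge0:|X_t|\ge r\}$ and, for $x\in E$,
\[
H_r(x,\dd y)=\bP_x(X_{\tau_r}\in\dd y,\ \tau_r<\infty),\qquad p_r=H_r1,\qquad h=p_1 .
\]
By the strong Markov property, $H_rH_R=H_R$ for $r\le R$.

\begin{assn}\label{A}
There are $0<\gamma<\beta$ and $C\ge1$ such that the following hold.
\begin{description}
\item[H.1.] $H_r(x,\{|y|\ge R\})\le C(r/R)^\beta p_r(x)$ for $|x|<r\le R\le 1$.
\item[H.2.] $p_r(x)\ge C^{-1}(|x|/r)^\gamma$ for $|x|\le r\le1$.
\item[H.3.] For all $K>1$ and $\eps>0$ there is $\delta>0$ such that, if $r\le|x|,|y|\le Kr\le1/2$ and $H_{2Kr}(y,F)\le\delta$, then $H_{2Kr}(x,F)\le\eps$.
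\end{description}
\end{assn}

The first two conditions say that it is easier to escape from the origin gradually than by a single jump. The third asks for uniform absolute continuity only; the Harnack inequality would make $\delta$ proportional to $\eps$. None of them is affected by a time change.

An \emph{excursion measure} is a measure $\bn$ of infinite mass on c\`adl\`ag paths with $T_0>0$ that stay at $0$ after $T_0$, which is Markov at times $t>0$ with the transition function of $X$, and which satisfies $\bn(1-e^{-T_0})<\infty$ and $\bn(\tau_r<\infty)<\infty$ for all $r>0$. It \emph{leaves $0$ continuously} if $X_0=0$, $\bn$-a.e. Excursion measures are turned into extensions of $X$ by It\^o's synthesis (see \cite{Sal}), and the extension is recurrent when $T_0<\infty$ a.s. We state our results for the measures.

\begin{thm}\label{T1}
Under Assumption \ref{A}, the following are equivalent:
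\begin{enumerate}
\item[(i)] $\displaystyle\inf_E h=0$ \ and \ $\displaystyle\liminf_{x\to0}\frac{\bE_x[1-e^{-T_0}]}{h(x)}<\infty$;
\item[(ii)] there is an excursion measure $\bn$ that leaves $0$ continuously.
\end{enumerate}
When they hold, $\bn$ is unique up to a constant factor. If $\bn(\tau_1<\infty)=1$, then for $r\le1$ and every bounded measurable functional $F$,
\begin{equation}\label{limit}
\bn\big(F(X_{\tau_r+\cdot}),\tau_r<\infty\big)=\lim_{x\to0}\frac{\bE_x[F(X_{\tau_r+\cdot}),\tau_r<\infty]}{h(x)} .
\end{equation}
\end{thm}

The criterion becomes explicit when the clock has a power scale, that is, when for some $\alpha>0$:
\begin{description}
\item[H.4.] $\bE_x[T_0\wedge\tau_r]\le Cr^\alpha$ for $|x|<r\le1$, and $\bP_x(T_0\wedge\tau_{2|x|}\ge|x|^\alpha/C)\ge1/C$ for $0<|x|\le1/2$.
\end{description}

\begin{cor}\label{C1}
\begin{enumerate}
\item[(a)] Assume \textup{H.1--H.4}, and let $e\in S$ be a unit vector. Then \textup{(ii)} holds if and only if
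\[
\inf_E h=0\qquad\text{and}\qquad\int_0^1\frac{r^{\alpha-1}}{h(re)}\,\dd r<\infty .
\]
\item[(b)] Let $(\vartheta_s)_{s\in\RR}$ be an ergodic measure-preserving flow on a probability space $\Omega$. Let $(\bP^\omega)_{\omega\in\Omega}$ be a measurable family of processes satisfying \textup{H.1--H.4} with non-random constants, such that $(e^sX_{te^{-\alpha s}})_{t\ge0}$ under $\bP^\omega_x$ has law $\bP^{\vartheta_s\omega}_{e^sx}$. Then there is a constant $\theta\ge0$ with $h^\omega(x)=|x|^{\theta+o(1)}$ as $x\to0$, a.s. Statement \textup{(ii)} holds a.s.\ if $0<\theta<\alpha$, and fails a.s.\ otherwise.
\end{enumerate}
\end{cor}

Thus $\theta$ is a quenched Cram\'er number, and self-similar processes correspond to a one-point $\Omega$. Theorem \ref{T1} does not contain the results of \cite{Fit,Riv,PPR} in full, since these need neither absolute continuity nor the gap $\gamma<\beta$.

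We turn to the glued process. For $j=1,\dots,n$, let
\[
L_jf(x)=\langle b_j,\nabla f(x)\rangle+\tfrac12\tr(a_jD^2f(x))+\int\big(f(x+w)-f(x)-\langle w,\nabla f(x)\rangle\ind_{\{|w|\le1\}}\big)\nu_j(\dd w)
\]
be the generator of a L\'evy process in $\RR^d$. For $r>0$ and a unit vector $e$, put
\begin{align*}
\Phi_j(r)&=r^{-2}\Big(\tr a_j+\int(|w|\wedge r)^2\nu_j(\dd w)\Big),\\
Q_j(r,e)&=r^{-2}\Big(\langle a_je,e\rangle+\int_{|w|\le r}\langle w,e\rangle^2\nu_j(\dd w)\Big).
\end{align*}

\begin{assn}\label{L}
There are $\beta>1$ and $c>0$ such that $Q_j(r,e)\ge c\,(R/r)^\beta\,\Phi_j(R)>0$ for all $j$, all unit vectors $e$ and all $0<r\le R\le1$.
\end{assn}

This is a lower scaling condition of the kind studied in \cite{GS}. It holds for every L\'evy process with invertible Gaussian matrix. It also holds for every stable process of index in $(1,2)$ whose spectral measure is not carried by a hyperplane, and it is unaffected by the drift and by the large jumps. No symmetry is required, and the $L_j$ need not be comparable with each other.

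Let $\Pi$ be a finite union of affine hyperplanes, and let $\iota:\RR^d\to\{1,\dots,n\}$ be a Borel function which is constant on each component of $\RR^d\setminus\Pi$. Every finite polyhedral partition can be described in this way. Put $Lf(x)=L_{\iota(x)}f(x)$. A \emph{solution} of the martingale problem for $L$ is a c\`adl\`ag process $X$ such that $f(X_t)-\int_0^tLf(X_s)\dd s$ is a martingale for all $f\in C_b^2(\RR^d)$.

\begin{thm}\label{T2}
Under Assumption \ref{L}, in every dimension and for every initial law, the martingale problem for $L$ has a solution, which is unique in law. It is a strong Markov process, it spends zero time in $\Pi$, and it does not depend on the values of $\iota$ on $\Pi$.
\end{thm}

Both theorems come from one ratio limit theorem, Proposition \ref{ratio}. For diffusions, uniqueness at an isolated point without scaling is due to Krylov \cite{Kry}; see also \cite{CK}. For jump processes, ratio limits are known from the boundary Harnack principle \cite{BKK,JK,RS}, under pointwise conditions on the jump densities that exclude singular L\'evy measures. We borrow from that theory the reduction of oscillations, and from \cite{BP} the induction on the codimension and the decomposition of a solution at its exits from a small ball. What replaces the Harnack inequality is the observation that only the single function $h$ needs to satisfy one, and that the gap $\gamma<\beta$ provides it. For the glued process the gap is free: linear functions are almost harmonic, so $\gamma=1$.

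Section 2 contains examples. Section 3 establishes the properties of exit distributions that we need, and Section 4 contains the proofs of the main results.

\section{Examples}

\subsection{Stable processes glued along cones}
Let $d\ge2$, let the hyperplanes meet exactly in the origin, and let the $L_j$ be strictly stable with a common index $\alpha\in(1,2]$. By uniqueness, the solution is a self-similar Markov process on the whole of $\RR^d$. The process absorbed at $0$ satisfies H.1--H.4 with $\gamma=1$, by Lemmas \ref{exit} and \ref{verify}, inequality \eqref{pruitt} and scaling. Its Cram\'er number therefore satisfies $\theta\le1<\alpha$, and it has a recurrent extension that leaves $0$ continuously if and only if $\theta>0$. If the indices differ between the cones, there is no scaling property, but Theorems \ref{T1} and \ref{T2} still apply.

\subsection{Competing stable particles}
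Let $d$ particles move on the line, the one currently in $k$-th position following an $\alpha$-stable process whose scale, skewness and drift depend on $k$. The driving noises are independent and $\alpha\in(1,2)$. Here $\Pi=\bigcup_{k\ne l}\{x_k=x_l\}$, and Theorem \ref{T2} shows that the system exists and is unique in law, through collisions of any multiplicity. The Brownian version of this model \cite{BFK} is founded on \cite{BP}. In the stable version the L\'evy measures are carried by the coordinate axes, which is the setting of the counterexample to the Harnack inequality in \cite{BC10}.

\subsection{Indices below one}
Let $\alpha\in(0,1)$. Use an $\alpha$-stable subordinator on $[0,\infty)$ and its negative on $(-\infty,0)$. Each of these two processes, started at $0$, is a solution, and the inequality of Assumption \ref{L} holds with $\beta=\alpha$. Hence Theorem \ref{T2} fails for every $\beta<1$. We do not treat $\beta=1$.

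\section{Some properties of exit distributions}

Only the kernels $H_r$ are used in this section. We write $\VV$ for the linear space of bounded Borel functions $v$ on $E$ such that
\[
\lim_{r\to0}\ \sup_{|x|<r}\frac{|v(x)-H_rv(x)|}{h(x)}=0 .
\]
It contains $H_Rf$ for every bounded $f$ and $R\le1$, and in particular $h$. For Theorem \ref{T2} we must also allow two half-lines that do not communicate, so we treat two cases together.

\begin{description}
\item[Case I.] Assumption \ref{A} holds. We put $E_+=E_-=E$ and $\chi=0$, and we fix $K_0$ with $CK_0^{-\beta}\le1/2$.
\item[Case II.] $S=\RR$, $E_\pm=\pm(0,\infty)$ and $\gamma=1<\beta$. Condition H.1 holds, H.3 holds for $x,y$ of the same sign, and for some $K_0>1$,
\begin{equation}\label{II}
H_r\big(x,\pm[r,K_0r]\big)\ge C^{-1}\big(p_r(x)\pm2x/r\big),\qquad0<|x|<r\le1 .
\end{equation}
Moreover, we are given $\chi\in\VV$ with $\chi(x)=x$ for $|x|\le1$.
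\end{description}

The constants $c,C>0$ may change from line to line. Let $A_r^\pm=\{y\in E_\pm:r\le|y|\le K_0r\}$. In both cases, for $|x|<r\le1/K_0$,
\begin{equation}\label{balance}
H_r(x,A_r^\pm)\ge c\big(p_r(x)\pm2\chi(x)/r\big),\qquad H_r(x,A^\pm_r)\ge c(|x|/r)^\gamma\ \text{ if }x\in E_\pm .
\end{equation}
Also $h(x)\ge c(|x|\wedge1)^\gamma$, and so
\begin{equation}\label{hp}
h=H_rh\ge cr^\gamma p_r,\qquad r\le1 .
\end{equation}
It follows that each $v\in\VV$ is bounded by a multiple of $h$. We introduce
\[
g_r(x)=\Big(\frac{r\vee(|x|\wedge1)}{r}\Big)^{\gamma},\qquad\|u\|_r=\sup_E\frac{|u|}{g_r},\qquad M(r)=\sup_{|x|\le r}h(x).
\]
Summing H.1 over dyadic shells and using $\gamma<\beta$, we get
\begin{equation}\label{tail}
H_s\big(g_r\ind_{\{|y|\ge R\}}\big)(x)\le C(s/R)^\beta(R/r)^\gamma p_s(x),\qquad|x|<s,\quad r\le s\le R\le1 .
\end{equation}

\subsection{A substitute for the Harnack inequality}

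\begin{lem}\label{key}
For every $\eps>0$ there are $\Lambda\ge K_0$ and $C_\eps$ with the following property. If $r\le1/\Lambda$ and $u\ge0$ is bounded with $u=H_{\Lambda r}u$, then for all $y_\pm\in A_r^\pm$,
\[
\sup_{|x|\le r}u(x)\le C_\eps\big(u(y_+)+u(y_-)\big)+\eps\|u\|_r .
\]
\end{lem}

\begin{proof}
With $C$ as in \eqref{tail}, choose $K\ge K_0$ such that $CK^{\gamma-\beta}\le\eps/3$, and then $\Lambda\ge2K$ such that $C(2K)^\beta\Lambda^{\gamma-\beta}\le\eps/3$. Note that $u=H_su$ for all $s\le\Lambda r$. Taking $s=r$ gives
\[
\sup_{|x|\le r}u(x)\le\sup_{r\le|z|\le Kr}u(z)+\tfrac\eps3\|u\|_r .
\]
Let $\delta$ correspond in H.3 to $K$ and $\eps\Lambda^{-\gamma}/3$. Take $z\in E_\pm$ with $r\le|z|\le Kr$, and put $F=\{u>u(y_\pm)/\delta\}$. By Markov's inequality $H_{2Kr}(y_\pm,F)\le\delta$, whence $H_{2Kr}(z,F)\le\eps\Lambda^{-\gamma}/3$. We split $u(z)=H_{2Kr}u(z)$ over the sets $F^c$, $F\cap B_{\Lambda r}$ and $F\setminus B_{\Lambda r}$, using \eqref{tail} on the last. This gives $u(z)\le u(y_\pm)/\delta+\frac{2\eps}3\|u\|_r$.
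\end{proof}

\begin{lem}\label{harnack}
For $r\le1$ and $y_\pm\in A_r^\pm$,
\[
\|h\|_r\le CM(r),\qquad M(r)\le C\big(h(y_+)+h(y_-)\big),\qquad h\le CM(r)p_r\ \text{ on }B_r .
\]
\end{lem}

\begin{proof}
We have $\|h\|_r\le\sup_{r\le R\le1}(r/R)^\gamma M(R)$. Take $\Lambda$ from Lemma \ref{key} with $\eps=1/2$, and let $r<R\le1/\Lambda$. Evaluating $h=H_Rh$ at points of norm $r$ and using \eqref{balance}, we find $(r/R)^\gamma\inf_{A_R^\pm}h\le CM(r)$. Also $(r/R)^\gamma\|h\|_R\le\|h\|_r$. Lemma \ref{key} at radius $R$ therefore yields
\[
(r/R)^\gamma M(R)\le CM(r)+\tfrac12\|h\|_r .
\]
The same bound holds for $R=r$, and for $R>1/\Lambda$ because $M(r)\ge cr^\gamma$. As $\|h\|_r$ is finite, the first inequality follows.

For small $r$, the second inequality follows from the first and Lemma \ref{key} with a small $\eps$. For the remaining $r$ it follows from $h(y)\ge c(|y|\wedge1)^\gamma$. Finally $h=H_rh\le\|h\|_rH_rg_r$, and \eqref{tail} gives the third.
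\end{proof}

In Case I we may take $y_+=y_-$, and we obtain
\begin{equation}\label{twosided}
h(x)\asymp M(|x|\wedge1),\qquad h\asymp M(r)p_r\ \text{ on }B_r .
\end{equation}

\subsection{The ratio limit theorem}

\begin{prop}\label{ratio}
For every $v\in\VV$ there is a number $\ell(v)$ with the following property. For each $\eps>0$ there are $b,b'\in\RR$ such that, in a neighbourhood of $0$,
\[
(\ell(v)-\eps)h+b\chi\le v\le(\ell(v)+\eps)h+b'\chi .
\]
In particular, in Case I, $v(x)/h(x)\to\ell(v)$ as $x\to0$.
\end{prop}

\begin{proof}
Let $\underline\ell$ be the supremum of those $t$ for which $v\ge th+b\chi$ near $0$ for some $b$. Let $\overline\ell$ be the infimum of those $t$ for which the reverse inequality holds for some $b$. Since $\chi$ is odd near $0$ and $|v|$ is bounded by a multiple of $h$, we have $-\infty<\underline\ell\le\overline\ell<\infty$.

Suppose that $\Delta=\overline\ell-\underline\ell>0$, and let $0<\eps<\Delta$. In what follows, $c$ and $C$ do not depend on $\eps$. There are $b_1,b_2$ and $R\le1$ such that
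\[
v_1=v-(\underline\ell-\eps)h-b_1\chi\qquad\text{and}\qquad v_2=(\overline\ell+\eps)h+b_2\chi-v
\]
are non-negative on $B_R$. Their sum is $(\Delta+2\eps)h+b\chi$, where $b=b_2-b_1$. In Case II, evaluating this sum at $\pm r$ shows that $|b|r\le3\Delta M(r)$ for $r<R$, while $|\chi|\le rg_r$ on $B_R$. Hence in both cases, by Lemma \ref{harnack},
\[
\|v_j\ind_{B_R}\|_r\le C\Delta M(r),\qquad j=1,2,\quad r<R .
\]
Take $y_\pm=\pm r$ in Case II, and any point $y_+=y_-$ of norm $r$ in Case I. The values of $v_1+v_2$ at $y_+$ and $y_-$ add up to at least $\Delta(h(y_+)+h(y_-))$. So for each $r<R$ there is $j$ with
\[
\sup_{|x|\le r}v_j(x)\ge c\Delta M(r).
\]

Fix $\Lambda$, and put $u=H_{\Lambda r}(v_j\ind_{B_R})\ge0$. Since $v_1,v_2\in\VV$, condition H.1 and \eqref{hp} give, as $r\to0$,
\[
|u-v_j|\le|H_{\Lambda r}v_j-v_j|+C\|v_j\|_\infty(\Lambda r/R)^\beta p_{\Lambda r}=o(1)\,h\quad\text{on }B_{\Lambda r}.
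\]
Outside $B_{\Lambda r}$ we have $u=v_j\ind_{B_R}$. Thus for small $r$,
\[
\|u\|_r\le C_1\Delta M(r)\qquad\text{and}\qquad\sup_{|x|\le r}u(x)\ge c_1\Delta M(r),
\]
where $c_1,C_1$ depend on neither $\eps$ nor $\Lambda$. We now take for $\Lambda$ the constant that Lemma \ref{key} associates with $c_1/(2C_1)$. The lemma shows that $u\ge c\Delta M(r)$ on the whole of $A_r^+$ or on the whole of $A_r^-$. By \eqref{balance} and Lemma \ref{harnack}, there is $b''$ such that on $B_r$,
\[
u=H_ru\ge c\Delta M(r)p_r+b''\chi\ge c_2\Delta h+b''\chi .
\]
For small $r$ this gives $v_j\ge\frac12c_2\Delta h+b''\chi$ on $B_r$. If $\eps<c_2\Delta/2$, this contradicts the definition of $\underline\ell$ when $j=1$, and that of $\overline\ell$ when $j=2$.
\end{proof}

Integrating the inequalities of Proposition \ref{ratio} gives the form in which we use it.

\begin{cor}\label{meas}
Let $\eta_m$ be finite measures on $E$ such that $\sup_m\eta_m(h)<\infty$, $\eta_m(\chi)\to0$, and $\eta_m(|y|\ge\delta)\to0$ for all $\delta>0$. Then $\eta_m(v)-\ell(v)\eta_m(h)\to0$ for every $v\in\VV$.
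\end{cor}

\section{Proofs}

\subsection{Existence and uniqueness of recurrent extensions}

In this subsection we are in Case I. By Proposition \ref{ratio}, the measures $H_r(x,\cdot)/h(x)$ converge on every Borel set as $x\to0$. By Nikodym's theorem the limit is a finite measure $\mu_r$, and $\mu_r(f)=\ell(H_rf)$ for bounded $f$. Put $N(r)=\mu_r(1)$. From H.1, \eqref{hp} and \eqref{twosided} we get, for $r\le R\le1$,
\begin{equation}\label{mu}
\begin{gathered}
\mu_rH_R=\mu_R,\qquad\mu_r(h)=1,\qquad N(r)\asymp1/M(r),\\
\mu_r(|y|\ge R)\le C(r/R)^\beta N(r)\le CR^{-\beta}r^{\beta-\gamma}.
\end{gathered}
\end{equation}

\begin{lem}\label{unique}
Let $\eta_r$ be finite measures on $E$, indexed by a set of radii in $(0,1]$ that accumulates at $0$. Suppose that $\eta_rH_R=\eta_R$ for $r\le R$, and that $\eta_r(|y|\ge\delta)\to0$ as $r\to0$ for all $\delta>0$. Then $\eta_r=\kappa\mu_r$ for a constant $\kappa\ge0$.
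\end{lem}

\begin{proof}
The number $\kappa=\eta_r(h)$ does not depend on $r$. By Corollary \ref{meas}, $\eta_R(f)=\eta_r(H_Rf)\to\kappa\,\ell(H_Rf)$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\varphi(x)=\bE_x[1-e^{-T_0}]$. We first show that (i) is equivalent to
\begin{equation}\label{iprime}
N(0+)=\infty\qquad\text{and}\qquad\sup_r\mu_r(\varphi)<\infty .
\end{equation}
By \eqref{twosided} and \eqref{mu}, $\inf h=0$ if and only if $N(0+)=\infty$. Since $H_r\varphi\le\varphi$, we have $\mu_r(\varphi)\le\liminf_{x\to0}\varphi/h$, and $\mu_r(\varphi)$ increases as $r$ decreases. Conversely, if $\varphi\ge Ah$ near $0$, then $\liminf_{r\to0}\mu_r(\varphi)\ge A$ by \eqref{mu}. Hence $\sup_r\mu_r(\varphi)=\liminf_{x\to0}\varphi/h$.

Assume (ii). Then $\bn$-a.e.\ we have $\tau_r>0$, $\tau_r\downarrow0$ and $X_{\tau_r}\to0$ as $r\to0$. The Markov property holds at $\tau_r$, as one sees by applying it at time $t$ on $\{\tau_r>t\}$ and letting $t\downarrow0$. So the measures $\eta_r=\bn(X_{\tau_r}\in\cdot\,,\tau_r<\infty)$ satisfy $\eta_rH_R=\eta_R$. By dominated convergence on $\{\tau_\delta<\infty\}$ they also satisfy the other hypothesis of Lemma \ref{unique}. Hence $\eta_r=\kappa\mu_r$, where $\kappa=\bn(\tau_1<\infty)$, and this gives \eqref{limit}. As $\bn$ has infinite mass, $\kappa>0$ and $N(0+)=\infty$. Moreover $\kappa\mu_r(\varphi)\le\bn(1-e^{-T_0})$, so \eqref{iprime} holds. For $q>0$ and bounded continuous $f$, dominated convergence gives
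\[
\bn\Big(\int_0^{T_0}e^{-qt}f(X_t)\dd t\Big)=\kappa\lim_{r\to0}\bE_{\mu_r}\Big[\int_0^{T_0}e^{-qt}f(X_t)\dd t\Big].
\]
Thus $\kappa$ determines the entrance law of $\bn$, and hence $\bn$.

Now assume \eqref{iprime}, and let $r_k=2^{-k}$. The shift by $\tau_{r_k}$ maps the restriction of $\bP_{\mu_{r_{k+1}}}$ to $\{\tau_{r_k}<\infty\}$ onto $\bP_{\mu_{r_k}}$. For each $j$, Kolmogorov's theorem gives a projective limit of the finite measures $\bP_{\mu_{r_k}}(\,\cdot\,,\tau_{r_j}<\infty)$, $k\ge j$, and these limits increase with $j$. We obtain a $\sigma$-finite measure $\bQ$ on sequences of paths $(\omega_k)_{k\ge k_0}$, where $r_{k_0}$ is the largest of the radii reached and $\omega_k$ is $\omega_{k+1}$ shifted by $D_k=\tau_{r_k}(\omega_{k+1})$. On $\{k_0\le k\}$ the point $\omega_k(0)$ has law $\mu_{r_k}$. Given this point and all the earlier pieces of path, $\omega_k$ has law $\bP_{\omega_k(0)}$.

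Let $T=\lim_kT_0(\omega_k)$. By monotone convergence, $\bQ(1-e^{-T})=\sup_r\mu_r(\varphi)<\infty$. So the event $\Gamma=\{\sum_kD_k=\infty\}$ has finite measure. For each $k$ it depends only on the pieces before $\omega_k$. Therefore Lemma \ref{unique} applies to the measures $\bQ(\omega_k(0)\in\cdot\,,k_0\le k,\Gamma)\le\mu_{r_k}$, and they equal $\kappa\mu_{r_k}$ for some $\kappa$. As $N(0+)=\infty$, we conclude that $\kappa=0$, that is, $\bQ(\Gamma)=0$.

We may thus concatenate the pieces into a single path on $(0,\infty)$, which stays in $B_{r_k}$ before time $\sum_{j\ge k}D_j$. These times decrease to $0$. They are a.e.\ positive: otherwise $\omega_k(0)$ would be eventually constant and non-zero, which Fatou's lemma and \eqref{mu} exclude. Hence the path tends to $0$ at time $0$. Its law $\bn$ is Markov at the times $\tau_{r_k}\downarrow0$, and therefore at all fixed $t>0$. It has mass $N(0+)=\infty$, and $\bn(1-e^{-T_0})$ and $\bn(\tau_{r_k}<\infty)=N(r_k)$ are finite. This proves (ii).
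\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) By \eqref{mu} we can fix $K>2$ such that, with $r_k=K^{-k}$, we have $\mu_{r_k}(|y|\le r_{k-1}/2)\ge N(r_k)/2$ for $k\ge1$. Work under $\bP_{\mu_{r_m}}$, and put $D_k=T_0\wedge\tau_{r_{k-1}}-T_0\wedge\tau_{r_k}$ for $1\le k\le m$. By H.4 and the Markov property at $\tau_{r_k}$, the integrals of $D_k$ and of $D_k\wedge r_k^\alpha$ are both comparable with $r_k^\alpha N(r_k)$. Also
\[
c\sum_kD_k\wedge r_k^\alpha\le1-e^{-T_0}\le\ind_{\{\tau_1<\infty\}}+\sum_kD_k .
\]
So $\sup_r\mu_r(\varphi)<\infty$ if and only if $\sum_kr_k^\alpha N(r_k)<\infty$. Since $N$ is monotone and $N(r)\asymp1/h(re)$, this is the stated test.

(b) We have $N^\omega(r)=\lim_{x\to0}p^\omega_r(x)/p^\omega_1(x)\ge1$, and scaling gives
\[
N^\omega(e^{-s-t})=N^\omega(e^{-s})\,N^{\vartheta_s\omega}(e^{-t}),\qquad s,t\ge0 .
\]
As $N^\omega(e^{-1})$ is bounded, the ergodic theorem shows that $s^{-1}\log N^\omega(e^{-s})$ tends a.s.\ to the mean $\theta$ of $\log N^\omega(e^{-1})$. If $\theta=0$, then $N^\omega\equiv1$ a.s., and (ii) fails. If $\theta>0$, then by (a), statement (ii) holds if and only if $\sum_ke^{-\alpha k}N^\omega(e^{-k})<\infty$. This settles the case $\theta\ne\alpha$. Kesten \cite{Kes} proved that the partial sums of a stationary sequence a.s.\ cannot tend to infinity at a sublinear rate. So when $\theta=\alpha$ the terms of the series do not tend to $0$, and it diverges.
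\end{proof}

\subsection{Estimates for controlled L\'evy processes}

From now on Assumption \ref{L} is in force. We call a c\`adl\`ag process $Y$ \emph{controlled} if $f(Y_t)-\int_0^tL_{\iota_s}f(Y_s)\dd s$ is a martingale for all $f\in C_b^2$, for some progressively measurable index process $(\iota_s)$. An orthogonal projection does not decrease $Q_j$ and does not increase $\Phi_j$. So Assumption \ref{L} passes to the projected generators, and the lemmas below apply to projections of controlled processes too.

We drop the index $j$ when possible. Since $Q\le\Phi$, we have for $r\le R\le1$,
\begin{equation}\label{phi}
\begin{gathered}
\Phi(R)\le C(r/R)^\beta\Phi(r),\qquad\Phi(r)\ge cr^{-\beta},\qquad\nu(|w|\ge r)\le\Phi(r),\\
|b|+\int_{r<|w|\le1}|w|\,\nu(\dd w)\le Cr\Phi(r).
\end{gathered}
\end{equation}
The last bound follows by summing over dyadic shells, because $\beta>1$. Applying the martingale property to a bump function of width $r$ gives Pruitt's inequality \cite{Pru},
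\begin{equation}\label{pruitt}
\PP\Big(\sup_{s\le t}|Y_s-Y_0|\ge r\Big)\le Ct\max_j\Phi_j(r),\qquad r\le1,
\end{equation}
where the maximum is over the indices in use.

\begin{lem}\label{time}
The expected time that a controlled process spends, before time $t$, within distance $\eps\le1$ of a given hyperplane is at most $C(1+t)\eps^{\beta-1}$.
\end{lem}

\begin{proof}
By projection we may take $d=1$ and the hyperplane $\{0\}$. Fix a smooth $G$ with $G(y)=|y|$ for $|y|\ge1$, and put $f(y)=(y^2+\eps^2)^{1/2}-G(y)$. Then $f\in C_b^2$, and $f,f'$ are bounded uniformly in $\eps$. The first term of $f$ is convex, with second derivative at least $c/\eps$ on $[-2\eps,2\eps]$. Hence
\[
L_jf\ge c\eps Q_j(\eps,1)\ind_{[-\eps,\eps]}-C\ge c\eps^{1-\beta}\ind_{[-\eps,\eps]}-C,
\]
and the martingale property gives the claim.
\end{proof}

\begin{lem}\label{exit}
There is $r_0>0$ with the following property. Let $Y$ be a controlled process started in $B_r$, where $r\le r_0$, and let $\sigma\le\tau_r$ be a stopping time. Then for $r\le R\le1$,
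\[
\EE[\sigma]\le Cr^\beta\,\PP(Y_\sigma\ne0),\qquad\PP(|Y_\sigma|\ge R)\le C(r/R)^\beta\,\PP(Y_\sigma\ne0).
\]
\end{lem}

\begin{proof}
Let $K\ge3$ and $Kr\le1$. Take $f\in C_b^2$, radial and non-decreasing in $|y|$, with $f(y)=|y|^2$ for $|y|\le Kr$ and $f\le2K^2r^2$. Let $|y|<r$. Jumps from $y$ of size larger than $(K-1)r$ do not decrease $f$. So by \eqref{phi},
\begin{align*}
L_jf(y)&\ge\tr a_j+\int_{|w|\le r}|w|^2\nu_j(\dd w)-2r|b_j|-2r\int_{(K-1)r<|w|\le1}|w|\,\nu_j(\dd w)\\
&\ge\big(c-Cr^{\beta-1}-CK^{1-\beta}\big)r^2\Phi_j(r).
\end{align*}
Choose $K$ large and then $r_0$ small. Optional stopping shows first that $\sigma$ is integrable, and then that
\[
\EE\int_0^\sigma\Phi_{\iota_t}(r)\,\dd t\le C\,\PP(Y_\sigma\ne0).
\]
The first claim now follows from \eqref{phi}. The second is trivial for $R<2r$. For $R\ge2r$, the compensation formula bounds $\PP(|Y_\sigma|\ge R)$ by $\EE\int_0^\sigma\nu_{\iota_t}(|w|\ge R/2)\dd t$, and we use \eqref{phi} again.
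\end{proof}

\begin{lem}\label{barrier}
For each $\rho\in(0,1)$ there is $c_\rho>0$ such that the following holds for $2r\le r_0$. A controlled process started within distance $r$ of a point $y_0$ enters the closed ball $\overline B(y_0,\rho r)$ before leaving $B(y_0,2r)$ with probability at least $c_\rho$.
\end{lem}

\begin{proof}
Take $y_0=0$. We use Hopf's barrier $\phi(y)=\exp(-\lambda|y|^2/r^2)$, with $\lambda\ge1$. Let $\rho r\le|y|\le2r$, and put
\[
s=r/\lambda,\qquad t=r/\sqrt\lambda,\qquad\zeta=-2\lambda\langle y,w\rangle/r^2,\qquad\zeta'=|w|^2/t^2 .
\]
Then $|\zeta|\le4|w|/s$, and the jump integrand in $L_j\phi(y)/\phi(y)$ is $e^{\zeta-\zeta'}-1-\zeta\ind_{\{|w|\le1\}}$. The function $e^x-1-x$ is non-negative, and at least $cx^2$ on $[-5,5]$. So the integrand is at least $c\zeta^2\ind_{\{|w|\le s\}}-2\zeta'$ for $|w|\le t$. For $|w|>t$ it is at least $-1-4s^{-1}|w|\ind_{\{|w|\le1\}}$. The Gaussian part contributes $2\langle a_jy,y\rangle/(rs)^2-t^{-2}\tr a_j$, and the drift at least $-4|b_j|/s$. By \eqref{phi} and Assumption \ref{L},
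\[
\frac{L_j\phi(y)}{\phi(y)}\ge c\rho^2Q_j\Big(s,\frac y{|y|}\Big)-C\,\frac ts\,\Phi_j(t)\ge\big(c\rho^2\lambda^{\beta/2}-C\lambda^{1/2}\big)\Phi_j(t).
\]
This is non-negative for a large $\lambda$ that does not depend on $r$. By Lemma \ref{exit} the process leaves $B_{2r}$ in finite time, and optional stopping gives the claim with $c_\rho=e^{-\lambda}-e^{-4\lambda}$.
\end{proof}

\subsection{The glued process}

\emph{Existence.} Let $X^m$ be the controlled process with the given initial law which, on each interval $[l/m,(l+1)/m)$, follows the L\'evy process with index $\iota(X^m_{l/m})$. As there are finitely many generators, the sequence is tight in the Skorohod space, and $X^m_t-X^m_{\lfloor mt\rfloor/m}\to0$ in probability. By Lemma \ref{time}, the expected time spent in the open $\eps$-neighbourhood of $\Pi$ before a fixed time is $O(\eps^{\beta-1})$, both for $X^m$ and for any limit. Away from $\Pi$ the function $\iota$ is locally constant and $Lf$ is continuous. So the martingale property passes to the limit, and a solution exists. By Lemma \ref{time} again, every solution spends zero time in $\Pi$, so we may change $\iota$ there at will.

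\medskip
\emph{Reduction to one face.} We use the following facts from \cite[Chapter 4]{EK}.
\begin{itemize}
\item If the one-dimensional marginals of solutions are determined by the initial law, then so are their laws, and they form a measurable strong Markov family (Theorems 4.2 and 4.6).
\item If a martingale problem is well posed, so is the problem stopped on leaving an open set (Theorem 6.1).
\item Given existence, uniqueness of the stopped problems for a countable open cover implies uniqueness (Theorem 6.2).
\end{itemize}
Near any point, only the hyperplanes through that point matter. It is therefore enough to prove uniqueness when all the hyperplanes contain $0$. We argue by induction on the dimension $k$ of the span of their normals. For $k=0$ the solution is a L\'evy process.

Let $k\ge1$, and write $x=(y,z)\in\RR^k\times\RR^{d-k}$ and $X=(Y,Z)$, where $\RR^k$ is that span. We may assume that $\iota$ depends only on $y$. From now on $T_0$ and $\tau_r$ refer to $Y$. The hyperplanes through a point with $y\ne0$ have normals orthogonal to $y$. By compactness of the sphere, there is $\eps_0\in(0,1/2)$ such that, for each $y\neq0$, the hyperplanes meeting $B(y,2\eps_0|y|)\times\RR^{d-k}$ have normals spanning fewer than $k$ dimensions. By induction, the problem stopped on leaving this set is well posed.

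Start from $y\ne0$, and let $\sigma_0=0$ and $\sigma_{m+1}=\inf\{t\ge\sigma_m:|Y_t-Y_{\sigma_m}|\ge\eps_0|Y_{\sigma_m}|\}$. By successive conditioning, the law of a solution up to each $\sigma_m$ is determined. If $\sigma_m$ has a finite limit, then $Y_{\sigma_m}$ converges, necessarily to $0$. By quasi-left-continuity, $\sigma_m\uparrow T_0$ in all cases. So the solution from $(y,z)$, stopped at $T_0$, has a unique law $\bP_{y,z}$. As usual, uniqueness implies that this family is measurable and strong Markov, and that it commutes with translations in $z$. In particular $Y$ stopped at $T_0$ is a strong Markov process on $\RR^k$. We write $H_r$ and $p_r$ for its exit kernels and escape probabilities.

\begin{lem}\label{cont}
There is a function $\omega$ with $\omega(0+)=0$ and the following property. Let $v=H_R\ind_F$, and let $B(y,r)\subset B_R\setminus\{0\}$ with $r\le r_0$. Then the oscillation of $v$ on $B(y,sr)$ is at most $\omega(s)$ for $s\le1$.
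\end{lem}

\begin{proof}
The scheme is that of \cite{BL}. Let $\omega(s)$ be the supremum of these oscillations. Fix $K\ge10$, and put $\varrho=sr/K$. By comparing volumes, $B(y,\varrho)$ contains a ball $B(y',\varrho')$ that meets no hyperplane, with $\varrho'/\varrho$ a fixed constant. In this ball $Y$ moves as a L\'evy process $W$, whose characteristic exponent satisfies
\[
\operatorname{Re}\Psi(\xi)\ge cQ(1/|\xi|,\xi/|\xi|)\ge c(\varrho'|\xi|)^\beta\Phi(\varrho'),\qquad|\xi|\ge1/\varrho' .
\]
Take $t=c_0/\Phi(\varrho')$. By \eqref{pruitt} and $\Phi(\varrho'/2)\le4\Phi(\varrho')$, we can fix $c_0$ so that $W$ moves by $\varrho'/2$ before time $t$ with probability at most $1/8$. By Fourier inversion, $(W_t-W_0)/\varrho'$ has a density with a uniformly bounded gradient. Hence there is a fixed $\rho>0$ such that, for starting points in $\overline B(y',\rho\varrho)\subset B(y',\varrho'/2)$, the laws of $W_t$ differ by at most $1/4$ on any set. The laws of $Y$ at time $t$, stopped on leaving $B(y',\varrho')$, then differ by at most $1/2$.

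Start now from $B(y,\varrho)$, and run $Y$ until it enters $\overline B(y',\rho\varrho)$ or leaves $B(y',4\varrho)$. In the first case, add the step just described. Call the total time $\sigma$. By Lemma \ref{barrier}, the laws of $Y_\sigma$ for two starting points differ by at most $1-c$ on any set, where $c$ does not depend on $K$. By Lemma \ref{exit} applied to $Y-y$, the point $Y_\sigma$ lies outside $B(y,sr)$ with probability at most $CK^{-\beta}$. Since $v(Y_\sigma)$ has mean $v(Y_0)$,
\[
\omega(s/K)\le(1-c)\,\omega(s)+CK^{-\beta}.
\]
Let $s\to0$ and then $K\to\infty$.
\end{proof}

\begin{lem}\label{verify}
Take a sufficiently small $r_0$ as the unit of length, so that $h=p_{r_0}$. Then the kernels $H_r$ fall under Case I with $\gamma=1$ if $k\ge2$, and under Case II if $k=1$.
\end{lem}

\begin{proof}
Lemma \ref{exit} with $\sigma=\tau_r\wedge T_0$ gives H.1.

To prove H.3, let $v=H_{2Kr}\ind_F$, and suppose that $v(x)>\eps$ with $r\le|x|\le Kr$. By Lemma \ref{cont}, $v\ge\eps/2$ on $\overline B(x,sr)$ for some $s=s(\eps)\le1/8$. Let $y$ lie in the same component of the annulus $\{r\le|\cdot|\le Kr\}$, which is connected if $k\ge2$. Join $y$ to $x$ by a chain of points of the annulus with steps at most $r/8$ and length bounded in terms of $K$. Lemma \ref{barrier}, with radius $r/4$, applied along the chain gives $v(y)\ge c(K,\eps)>0$. This is H.3.

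Next, let $\chi_0\in C_b^2(\RR)$ be odd and non-decreasing, with $\chi_0(t)=t$ for $|t|\le1$. For a unit vector $e$, put $\chi_e(y)=\chi_0(\langle y,e\rangle)$. By optional stopping and Lemma \ref{exit}, for $|y|<r\le r_0$ and $1\le K\le1/r$,
\begin{equation}\label{linear}
|\chi_e-H_r\chi_e|(y)\le Cr^\beta p_r(y),\qquad H_r\big(|\chi_e|\ind_{\{|\cdot|\ge Kr\}}\big)(y)\le CK^{1-\beta}rp_r(y).
\end{equation}
With $e=y/|y|$ and $K=1$ this gives $|y|\le Crp_r(y)$, which is H.2 with $\gamma=1$.

Finally let $k=1$, and take $\chi=\chi_0$. It belongs to $\VV$ by \eqref{linear} and the bound $h\ge crp_r$. Its positive and negative parts satisfy
\begin{gather*}
2H_r\chi^\pm(y)=H_r|\chi|(y)\pm H_r\chi(y)\ge(r-Cr^\beta)p_r(y)\pm y,\\
H_r\chi^\pm(y)\le K_0r\,H_r\big(y,\pm[r,K_0r]\big)+CK_0^{1-\beta}rp_r(y).
\end{gather*}
Choosing $K_0$ large and then $r_0$ small, we obtain \eqref{II}.
\end{proof}

Fix $q>0$ and $\xi\in\RR^{d-k}$. For a bounded Borel function $f:\RR^k\to\mathbb C$ and $y\ne0$, define
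\[
G_\xi f(y)=\bE_{y,0}\int_0^{T_0}e^{-qt+\iu\langle\xi,Z_t\rangle}f(Y_t)\,\dd t .
\]

\begin{lem}\label{res}
The real and imaginary parts of $G_\xi f$ belong to $\VV$, and $G_01\ge ch$.
\end{lem}

\begin{proof}
Constants may now depend on $q$, $\xi$ and $f$. Put $v=G_\xi f$ and $\sigma=\tau_r\wedge T_0$. Lemma \ref{exit} and \eqref{hp} give $\bE_{y,0}[\sigma]\le Cr^{\beta-1}h(y)$. With $r=r_0$, this shows that $|v|\le Ch$. Let $D=|e^{-q\sigma+\iu\langle\xi,Z_\sigma\rangle}-1|$. Optional stopping applied to $1-\cos\langle\xi,z\rangle$ gives $\bE_{y,0}[D^2]\le C\bE_{y,0}[\sigma]$. By the Markov property at $\sigma$ and the inequality $D\le\delta+D^2/\delta$, for $0<\delta\le1$ and $|y|<r$,
\[
|v-H_rv|(y)\le C\bE_{y,0}[\sigma]+\bE_{y,0}\big[D\,|v(Y_\sigma)|,\tau_r<T_0\big]\le C\big(\delta+\delta^{-1}r^{\beta-1}\big)h(y).
\]
The choice $\delta=r^{(\beta-1)/2}$ proves the first claim. By \eqref{pruitt} there is $t_0>0$ such that $\bP_{y,0}(T_0\ge t_0)\ge1/2$ for $|y|\ge r_0$. Hence $\bP_{y,0}(T_0\ge t_0)\ge h(y)/2$ for all $y$, which proves the second.
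\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It remains to complete the induction step. Let $X$ be any solution started at $0$, not necessarily Markov, and put
\[
m_\xi(f)=\EE\int_0^\infty e^{-qt+\iu\langle\xi,Z_t\rangle}f(Y_t)\,\dd t .
\]
For $\eps>0$, set $\sigma'_0=0$. Let $\sigma_l$ be the first time after $\sigma'_l$ at which $|Y|\ge\eps$, and let $\sigma'_{l+1}$ be the first zero of $Y$ after $\sigma_l$. These times tend to infinity because the paths are c\`adl\`ag. Define
\[
\eta^\xi_\eps(g)=\sum_{l\ge0}\EE\big[e^{-q\sigma_l+\iu\langle\xi,Z_{\sigma_l}\rangle}g(Y_{\sigma_l}),\sigma_l<\infty\big],\qquad I_\eps=\sum_{l\ge0}\EE\int_{\sigma'_l}^{\sigma_l}e^{-qt}\dd t .
\]
By Lemma \ref{time}, $I_\eps\to0$ as $\eps\to0$. Given the past at $\sigma_l$, the law of $X$ up to $\sigma'_{l+1}$ is $\bP_{X_{\sigma_l}}$. This gives $\eta_\eps^0(G_01)\le1/q$. So by Lemma \ref{res} the numbers $\eta^0_\eps(h)$ are bounded, and each $\eta_\eps^0$ is finite. It also gives
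\begin{equation}\label{decomp}
|m_\xi(f)-\eta^\xi_\eps(G_\xi f)|\le\|f\|_\infty I_\eps .
\end{equation}

Let $g\in C_b^2(\RR^k)$ with $g(0)=0$. Applying the martingale property to $e^{-qt+\iu\langle\xi,z\rangle}g(y)$ on the intervals $[\sigma'_l,\sigma_l]$, we find $|\eta^\xi_\eps(g)|\le C_gI_\eps\to0$. In particular $\eta^0_\eps(|y|\ge\delta)\to0$ for every $\delta>0$, and $\eta_\eps^\xi(\chi)\to0$ for every $\xi$. Since $|\eta^\xi_\eps|\le\eta^0_\eps$, Corollary \ref{meas} applies to the three positive measures
\[
\eta_\eps^0,\qquad\eta_\eps^0+\operatorname{Re}\eta^\xi_\eps,\qquad\eta_\eps^0+\operatorname{Im}\eta^\xi_\eps .
\]
Extend $\ell$ to complex functions through their real and imaginary parts, and let $\eps\to0$ along a sequence for which $\eta^\xi_\eps(h)$ has a limit $\kappa$. From \eqref{decomp} and Lemma \ref{res},
\[
m_\xi(f)=\kappa\,\ell(G_\xi f)\qquad\text{for all bounded Borel }f .
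\]

To identify $\kappa$, write $Le^{\iu\langle\xi,z\rangle}=-\psi_\xi(y)e^{\iu\langle\xi,z\rangle}$, where $\psi_\xi$ is bounded. The martingale property gives $m_\xi(q+\psi_\xi)=1$. Therefore $\ell(G_\xi(q+\psi_\xi))\ne0$, and
\[
m_\xi(f)=\frac{\ell(G_\xi f)}{\ell\big(G_\xi(q+\psi_\xi)\big)} .
\]
The right-hand side does not depend on the solution. By translation, this settles all starting points $(0,z)$. For a solution started at $(y,z)$ with $y\ne0$, conditioning at $T_0$ shows that the corresponding transform equals
\[
e^{\iu\langle\xi,z\rangle}G_\xi f(y)+\bE_{y,z}\big[e^{-qT_0+\iu\langle\xi,Z_{T_0}\rangle},T_0<\infty\big]\,m_\xi(f).
\]
By Laplace and Fourier inversion and right-continuity, the one-dimensional marginals of a solution are determined by its starting point, and hence by its initial law. This completes the induction, and the theorem follows.
\end{proof}

\end{document}
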